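\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Short proofs of bounds on ordered Ramsey numbers\\ of matchings versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordered Ramsey number $r_<(M^<,K^<_3)$ is the least $N$ for which coloring the pairs from $\{1,\dots,N\}$ red and blue forces a red order-preserving copy of $M^<$ or a blue triangle.
Balko and Poljak proved that, for almost all ordered matchings $M^<$ with $n$ edges and interval chromatic number~2, this number lies between $\Omega((n/\log n)^{5/4})$ and $O(n^{7/4})$.
They also found matchings of each interval chromatic number $k\geq 3$ for which it is $\Omega((n/\log n)^{4/3})$.

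We give short self-contained proofs of all three bounds.
For almost all matchings with interval chromatic number~2, they yield the stronger estimates $\Omega((n/\log n)^{4/3})$ and $O(n^{5/3})$.
The lower bound needs neither the local lemma nor a semi-random construction, and the upper bound comes from a single double count.
\end{abstract}

\section{Introduction}

Ramsey's theorem~\cite{ramsey} says that, given graphs $G$ and $H$, a red $G$ or a blue $H$ appears whenever the edges of a large enough complete graph are colored red and blue.
The least number of vertices that suffices is the \emph{Ramsey number} $r(G,H)$.

Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and Conlon, Fox, Lee, and Sudakov~\cite{cfls} developed a version of this theory for \emph{ordered graphs}, whose vertex sets carry a linear order that all copies must respect.
We write $K^<_N$ for the complete ordered graph on $N$ vertices.
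The \emph{ordered Ramsey number} $r_<(G^<,H^<)$ is the least $N$ such that no red-blue coloring of the edges of $K^<_N$ avoids both a red copy of $G^<$ and a blue copy of $H^<$.

These numbers are poorly understood already for a triangle and an ordered \emph{matching} $M^<$, that is, an ordered graph with all degrees equal to~1.
If $M^<$ has $2n$ vertices, then $r_<(M^<,K^<_3)\leq r(K_{2n},K_3)\in O(n^2/\log n)$ by a theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{aks}.
Conlon, Fox, Lee, and Sudakov~\cite{cfls} found matchings with $r_<(M^<,K^<_3)\in\Omega((n/\log n)^{4/3})$ and asked whether the upper bound can be improved by a power of $n$.

\begin{problem}[\cite{cfls}]
\label{prob-cfls}
Is there $\varepsilon>0$ such that all ordered matchings $M^<$ on $2n$ vertices satisfy $r_<(M^<,K^<_3)\in O(n^{2-\varepsilon})$?
\end{problem}

Later work has concentrated on matchings with a small \emph{interval chromatic number} $\chi_<(M^<)$, the least number of independent intervals that partition the vertex set.
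A matching on $\{1,\dots,2n\}$ has $\chi_<(M^<)=2$ exactly when each edge joins the \emph{left class} $\{1,\dots,n\}$ to the \emph{right class} $\{n+1,\dots,2n\}$.
By the \emph{random matching} on $2n$ vertices we mean one of these $n!$ matchings chosen uniformly.
Rohatgi~\cite{rohatgi} showed that it satisfies $r_<(M^<,K^<_3)\in O(n^{24/13})$ with high probability.
Balko and Poljak~\cite{bp} then proved the following bounds.

\begin{theorem}[\cite{bp}]
\label{thm-bp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item With high probability, the random matching $M^<$ on $2n$ vertices satisfies $r_<(M^<,K^<_3)\in\Omega((n/\log n)^{5/4})$.
\item For each fixed $k\geq3$, there are ordered matchings $M^<$ on $2n$ vertices with $\chi_<(M^<)=k$ and $r_<(M^<,K^<_3)\in\Omega((n/\log n)^{4/3})$.
\item With high probability, the random matching $M^<$ on $2n$ vertices satisfies $r_<(M^<,K^<_3)\in O(n^{7/4})$.
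\end{enumerate}
\end{theorem}

Their proofs of (a) and (b) apply the Lov\'asz local lemma to three families of events, and (b) also needs a specially constructed matching.
Their proof of (c) analyzes a multi-thread scanning procedure and uses a lemma of He and Kwan~\cite{hk}.

Recently, Chen, Lin, and You~\cite{cly} raised the bound in (a) to $\Omega(n^{4/3}/(\log n)^{1/3})$.
They rely on the pseudorandom triangle-free graphs that Guo and Warnke~\cite{gw} built by the semi-random method, and on Br\`egman's inequality for permanents.
Our aim is to prove all of Theorem~\ref{thm-bp} without any of these tools.

We write $[n]=\{1,\dots,n\}$ and $S+t=\{a+t\colon a\in S\}$, and we take logarithms to base~2.
An event holds \emph{with high probability} if its probability tends to 1 as $n\to\infty$.

\section{Our results}

Our first result implies part (a) of Theorem~\ref{thm-bp}.

\begin{theorem}
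\label{thm-lower}
There is a constant $c>0$ such that, with high probability, the random matching $M^<$ on $2n$ vertices satisfies
\[r_<(M^<,K^<_3)\geq c\left(\frac{n}{\log n}\right)^{4/3}.\]
\end{theorem}

This is weaker than the bound of Chen, Lin, and You~\cite{cly} by a factor of $\log n$, but the only outside result in its proof is the Chernoff bound.
As in~\cite{bp,cfls,cly}, the blue graph is a blow-up of a triangle-free graph.
As in~\cite{cly}, we round embeddings to a small family of profiles and take a union bound over them.
There are two simplifications.
First, we ask only that the triangle-free graph have \emph{one} edge between any two large sets, and such a graph can be found in a few lines.
Second, we generate the matching from independent random points, so the probability that it fits a profile is just a product.

Part (b) then needs no separate construction.

\begin{theorem}
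\label{thm-k}
For each integer $k\geq3$, there is $c=c(k)>0$ such that, for every $n\geq k-1$, some ordered matching $M^<$ on $2n$ vertices has $\chi_<(M^<)=k$ and
\[r_<(M^<,K^<_3)\geq c\left(\frac{n}{\log n}\right)^{4/3}.\]
\end{theorem}

The condition $n\geq k-1$ is necessary, since a matching with $n$ edges has interval chromatic number at most $n+1$.
Our last result implies part (c), with a smaller exponent.

\begin{theorem}
\label{thm-upper}
There is a constant $C$ such that, with high probability, the random matching $M^<$ on $2n$ vertices satisfies
\[r_<(M^<,K^<_3)\leq Cn^{5/3}.\]
\end{theorem}

From~\cite{bp,rohatgi} we keep two ideas: blue degrees are less than $2n$, and one should try many translates of the left class.
We replace the scanning procedure by a count of pairs of blue edges.

The closest earlier argument is due to Cibulka and Kyn\v{c}l~\cite{ck}.
They show, by scanning, that a permutation matrix with few repeated distance vectors occurs in every zero-one matrix of three times its size that has few zeros in each row and column.
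Applied to a random submatrix of the coloring, their lemma gives Theorem~\ref{thm-upper} up to a polylogarithmic factor, so the exponent $5/3$ is implicit in their work.
Our condition on repeated differences in Section~\ref{sec-upper} is a coarse version of theirs.

\section{Open problems}

To our knowledge, Problem~\ref{prob-cfls} is still open, even for matchings with interval chromatic number~2.
Rohatgi~\cite{rohatgi} conjectured a bound $O(n^{2-\varepsilon(k)})$ with $\varepsilon(k)>0$ for almost all matchings with interval chromatic number $k$.
Theorem~\ref{thm-upper} allows $\varepsilon(2)=1/3$, but its proof does not address $k\geq3$.
The following question also remains.

\begin{problem}[\cite{bp}]
Determine the typical order of magnitude of $r_<(M^<,K^<_3)$ for the random matching $M^<$ on $2n$ vertices.
\end{problem}

We do not expect the exponent $5/3$ to be optimal.
In the related problem of F\"uredi--Hajnal limits of random permutations, Geneson~\cite{geneson} recently lowered the exponent $2/3$ of Cibulka and Kyn\v{c}l to $1/2+o(1)$.

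\section{Proof of Theorem~\ref{thm-lower}}

We begin with the triangle-free graph.
Statements like the next lemma go back to Erd\H{o}s~\cite{erdos} and Spencer~\cite{spencer}, and this one also follows from~\cite{gw}.
We prove it by comparing weighted counts one edge at a time.
This technique is familiar from the hard-core model and from arguments of Boppana and Spencer~\cite{bs} and Rosenfeld~\cite{rosenfeld}.

\begin{lemma}
\label{lem-graph}
Let $m\geq3$ and $d=\lceil 12\sqrt m\log m\rceil$.
There is a triangle-free graph $G$ on $[m]$ such that, for any two $d$-element sets $X,Y\subseteq[m]$, not necessarily disjoint, some vertex of $X$ is adjacent to some vertex of $Y$.
\end{lemma}

\begin{proof}
Put $p=1/\sqrt{2m}$ and give each graph $G$ on $[m]$ the weight $p^{|E(G)|}$.
For a set $F$ of pairs, let $Z(F)$ be the total weight of the triangle-free graphs with no edge in $F$.

Let $F'$ be obtained from $F$ by adding a new pair $uv$, and let $\mathcal G$ be the family of graphs counted by $Z(F')$.
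For a vertex $w\neq u,v$, the members of $\mathcal G$ containing both $uw$ and $vw$ have total weight at most $p^2Z(F')$, since deleting these two edges maps them injectively into $\mathcal G$.
So the members in which $u$ and $v$ have a common neighbor have total weight at most $mp^2Z(F')=Z(F')/2$.
Adding $uv$ to each of the other members produces distinct graphs that are counted by $Z(F)$ and lie outside $\mathcal G$.
Hence
\[Z(F)\geq(1+p/2)Z(F')\geq2^{p/2}Z(F'),\]
and induction gives $Z(F)\leq2^{-p|F|/2}Z(\emptyset)$ for every $F$.

There are at most $m^{2d}$ choices of $X$ and $Y$, and for each of them at least $d(d-1)/2$ pairs join $X$ to $Y$.
Since $p(d-1)>8\log m$, the triangle-free graphs violating the lemma have total weight at most
\[m^{2d}\,2^{-pd(d-1)/4}Z(\emptyset)<Z(\emptyset).\]
Thus some triangle-free graph satisfies it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
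Let $n$ be large, let $m=\lfloor c_0(n/\log n)^{2/3}\rfloor$, and take $d$ and $G$ from Lemma~\ref{lem-graph}.
We choose the constant $c_0>0$ so small that $n\geq112md$.
Divide $[m^2]$ into consecutive intervals $V_1,\dots,V_m$ of size $m$.
Color an edge blue if it joins $V_i$ to $V_j$ for some $ij\in E(G)$, and red otherwise.
There is no blue triangle, so it suffices to show that with high probability there is no red copy of $M^<$.

Choose points $x_1,\dots,x_n\in[0,1)$ and $y_1,\dots,y_n\in[1,2)$ independently and uniformly, order them as real numbers, and join each $x_i$ to $y_i$.
By symmetry, this generates the random matching $M^<$.
Cut $[0,1)$ into $2m$ \emph{left cells} and $[1,2)$ into $2m$ \emph{right cells}, all of the same length.
The number $\xi$ of vertices in a given cell is binomial with mean $\mu=n/(2m)\geq56d$.
The Chernoff bound $\Pr[\xi\leq\mu/2]\leq e^{-\mu/8}$ shows that, except with probability at most $4me^{-7d}=o(1)$, every cell contains at least $2d$ vertices.

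A \emph{profile} consists of a set $\mathcal A$ of $m$ left cells, a set $\mathcal B$ of $m$ right cells, and a non-decreasing map $f\colon\mathcal A\cup\mathcal B\to[m]$ that takes each value at most $m/(2d)$ times.
The family of profiles does not depend on $M^<$, and its size is at most $2^{4m}\binom{3m-1}{2m}\leq2^{7m}$.
A pair $(A,B)\in\mathcal A\times\mathcal B$ is \emph{blue} if $f(A)f(B)\in E(G)$.
We say that $M^<$ \emph{fits} the profile if none of its edges joins the two cells of a blue pair.

\smallskip
\emph{If every cell contains at least $2d$ vertices and there is a red copy of $M^<$, then $M^<$ fits some profile.}
Indeed, as we go through the copy from left to right, the current interval $V_i$ changes at most $m-1$ times.
So all but at most $m-1$ cells have all their vertices mapped into a single $V_i$.
Choose $m$ such left cells and $m$ such right cells, and let $f$ record the index $i$.
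Since $|V_i|=m$, each value is taken at most $m/(2d)$ times.
Since the copy is red, $M^<$ fits this profile.

\smallskip
\emph{Every profile has at least $m^2/(4d)$ blue pairs.}
Note that $f$ takes at least $d$ values on any set of at least $m/2$ cells.
If there were fewer than $m^2/(4d)$ blue pairs, then at least $m/2$ cells of $\mathcal A$ would lie in at most $m/(2d)$ blue pairs each.
Choose $d$ of them with distinct values of $f$.
Together they form blue pairs with at most $m/2$ cells of $\mathcal B$, and $f$ takes at least $d$ values on the remaining cells of $\mathcal B$.
This gives two sets of $d$ values with no edge of $G$ between them, contrary to the choice of $G$.

\smallskip
Now fix a profile.
Each edge $x_iy_i$ independently picks one of the $4m^2$ pairs of a left and a right cell uniformly, so it picks a blue pair with probability at least $1/(16d)$.
Therefore $M^<$ fits some profile with probability at most
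\[2^{7m}\left(1-\frac1{16d}\right)^n\leq2^{7m}e^{-7m}=o(1).\]
With high probability, then, $r_<(M^<,K^<_3)>m^2\in\Omega((n/\log n)^{4/3})$.
\end{proof}

\section{Proof of Theorem~\ref{thm-k}}

Appending two new vertices, joined by an edge, to the right end of a nonempty ordered matching raises its interval chromatic number by exactly one.
Indeed, the first new vertex can join the last old interval, while the second must form an interval by itself.
This operation cannot decrease the ordered Ramsey number.

Start with a matching that has $n-k+2$ edges, interval chromatic number~2, and the largest ordered Ramsey number versus $K^<_3$ among such matchings.
Apply the operation $k-2$ times.
The result has $2n$ vertices and interval chromatic number $k$.
By Theorem~\ref{thm-lower}, it satisfies the required bound for all large $n$, and decreasing $c(k)$ covers the remaining values of $n$.
\qed

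\section{Proof of Theorem~\ref{thm-upper}}
\label{sec-upper}

Let $M^<$ be a matching on $[2n]$ with $\chi_<(M^<)=2$, let $g$ be a positive integer, and put $q=\lceil n/g\rceil$.
Divide the right class into consecutive intervals $J_1,\dots,J_q$, all of size $g$ except that the last may be smaller.
Let $S_j\subseteq[n]$ be the set of vertices matched to $J_j$.

We call $M^<$ \emph{$(g,\lambda)$-spread} if, for every positive integer $\delta$, fewer than $\lambda$ of the pairs $\{a,a+\delta\}$ are contained in one of the sets $S_1,\dots,S_q$.
In that case, any two distinct integers $u,v$ lie together in $S_j+t$ for fewer than $\lambda$ choices of $(j,t)$, because the pair $\{u-t,v-t\}\subseteq S_j$ determines both $t$ and $j$.

We first prove a deterministic bound.
The plan is to translate the whole left class and then place each $J_j$ in a window of its own.

\begin{theorem}
\label{thm-spread}
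If $M^<$ is $(g,\lambda)$-spread and $\lambda g^2<n$, then $r_<(M^<,K^<_3)\leq2n+20nq$.
\end{theorem}

\begin{proof}
Consider a red-blue coloring on $2n+20nq$ vertices with no blue triangle.
Every blue neighborhood is a red clique, so we may assume that all blue degrees are less than $2n$.
Let $L=[2n]$ and divide the other vertices into $4q$ intervals of size $5n$, called \emph{windows}.
At most $4n^2$ blue edges leave $L$.
Keep the $2q$ windows that receive the fewest of them, and call these $W_1,\dots,W_{2q}$ from left to right.
Each $W_i$ receives at most $4n^2/(2q)\leq2ng$ blue edges from $L$.

Call a triple $(i,j,t)\in[2q]\times[q]\times[n]$ \emph{bad} if fewer than $n$ vertices of $W_i$ have only red edges to the set $S_j+t\subseteq L$.
Fix $i$ and count the ordered pairs of blue edges between $L$ and $W_i$ whose endpoints in $L$ are distinct.
There are at most $(2ng)^2$ such pairs.
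If $(i,j,t)$ is bad, then at least $4n$ blue edges join $S_j+t$ to $W_i$.
As all blue degrees are less than $2n$, these edges form at least $4n\cdot2n$ such pairs.
Since $M^<$ is $(g,\lambda)$-spread, each pair arises in this way from fewer than $\lambda$ choices of $(j,t)$.
So the number of bad triples with this $i$ is at most
\[\frac{\lambda(2ng)^2}{8n^2}=\frac{\lambda g^2}{2}<\frac n2,\]
and there are fewer than $qn$ bad triples altogether.

The $qn$ sets $\{(j+s,j,t)\colon j\in[q]\}$ with $(s,t)\in[q]\times[n]$ are pairwise disjoint, so one of them contains no bad triple.
For these $s$ and $t$, map each vertex $a$ of the left class to $a+t$.
Map each $J_j$, in increasing order, to vertices of $W_{j+s}$ that have only red edges to $S_j+t$.
This is a red copy of $M^<$.
\end{proof}

It remains to check that the random matching is spread.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
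Let $n$ be large and put $g=\lfloor n^{1/3}/2\rfloor$ and $\lambda=6g$, so that $\lambda g^2<n$.
Fix $\delta\in[n-1]$ and a set $A\subseteq[n-\delta]$ of size $\lambda$.
Reveal the partners of the vertices of $A\cup(A+\delta)$ from left to right.
When we reach $a+\delta$ with $a\in A$, the partner of $a$ is known, and at least $n-2\lambda\geq n/2$ vertices of the right class are unused.
So $a+\delta$ falls into the same set $S_j$ as $a$ with conditional probability at most $2g/n$.
Summing over $\delta$ and $A$, we see that $M^<$ fails to be $(g,\lambda)$-spread with probability at most
\[n\binom n\lambda\left(\frac{2g}n\right)^\lambda\leq n\left(\frac{2eg}\lambda\right)^\lambda=n\left(\frac e3\right)^{6g}=o(1).\]
By Theorem~\ref{thm-spread}, with high probability $r_<(M^<,K^<_3)\leq2n+20n\lceil n/g\rceil\in O(n^{5/3})$.
\end{proof}

\end{document}
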